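\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact asymptotics for busy periods in Jackson networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size of a busy period in an open Jackson network is measured by the area $B$ swept under the total population until the network empties. We determine the tail of $B$ for stable networks with any number of stations and any routing.
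\begin{itemize}
\item[(i)] The exponent obeys a bottleneck principle: $x^{-1/2}\log P(B>x)\to-K$, where
\[
K=\min_j\,2\sqrt{\frac{(\mu_j+\lambda_j)\log(\mu_j/\lambda_j)-2(\mu_j-\lambda_j)}{G_{jj}}} .
\]
Here $\lambda_j$ and $\mu_j$ are the throughput and service rate of station $j$, and $G$ is the Green function of the routing matrix. The minimizing station need not be the most heavily loaded one.
\item[(ii)] When the minimizer is unique, $P(B>x)\sim C_*x^{-1/4}e^{-K\sqrt x}$ with an explicit constant $C_*$. Given a large area, that station alone makes a large excursion, along a strictly concave path.
\end{itemize}
For the total population of a Jackson network, this answers the question that Kulik and Palmowski posed for a single queue. As an application, we find the exact asymptotic probability that a long simulation overestimates the mean population by a fixed amount.
\end{abstract}

\section{Introduction}

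Let $Q=\{Q(t):t\ge0\}$ be the vector of queue lengths in an open Jackson network with $d$ single-server stations. Customers reach station $j$ from outside at Poisson rate $\alpha_j\ge0$ and are served there at exponential rate $\mu_j$. They then move to station $l$ with probability $r_{jl}$, or leave with probability $r_{j0}$. Put
\[
R=(r_{jl})_{j,l=1}^d,\qquad G=(I-R)^{-1},\qquad \lambda=\alpha G,\qquad \rho_j=\lambda_j/\mu_j .
\]
Throughout, $R$ has spectral radius less than one and $0<\rho_j<1$ for every $j$. Suppose that a customer enters the empty network at time $0$, write $|q|=\sum_j|q_j|$, and define
\[
\tau=\inf\{t>0:Q(t)=0\}\quad\text{and}\quad B=\int_0^\tau|Q(t)|\,dt .
\]
Thus $B$ is the total time spent in the network by the customers of one busy period. Its tail governs the large errors made when the mean population is estimated by simulation.

For a single queue the subject is well developed. Duffy and Meyn \cite{DM} showed that the area under an excursion of a light-tailed random walk with scaled cumulant generating function $\Lambda$ satisfies
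\begin{equation}\label{eq:DM}
\log P(B>x)\sim-2\Big(-x\int_0^{\theta}\Lambda(p)\,dp\Big)^{1/2},
\end{equation}
where $\theta$ is the positive zero of $\Lambda$, and they found the concave most likely path. Kulik and Palmowski \cite[Open Problem 3.1]{KP} asked for exact asymptotics. They suggested the form $Cx^{-1/4}e^{-K\sqrt x}$, which Guillemin and Pinchon \cite{GP} had derived for the M/M/1 queue subject to two conjectures. Perfilev and Wachtel \cite{PW} proved this form for integer-valued random walks. Logarithmic asymptotics for time averages are known for the M/M/1 queue \cite{BGM}, for reflected random walks \cite{BBRZ} and for one-dimensional diffusions \cite{BBLZ}. Blanchet, Glynn and Meyn \cite{BGM} argue that such Weibullian tails should be expected in more general queueing systems.

We know of no corresponding result for light-tailed networks, even on the logarithmic scale; the \emph{length} of a busy period in a heavy-tailed network is treated in \cite{FMY}. The sample path large deviations of Jackson networks are known \cite{AD,DEW,IR}. The difficulty is that they lead to a non-convex variational problem over paths that may visit the $2^d$ faces of the orthant in any order. A queue that drains can overload its neighbors, so one rare event can earn area at several stations.

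We solve this problem in closed form. For each station define
\begin{equation}\label{eq:Lambda}
\theta_j=\log\frac1{\rho_j},\qquad \nu_j=\frac{\lambda_j}{G_{jj}},\qquad
\Lambda_j(p)=\nu_j(e^p-1)(1-e^{\theta_j-p}).
\end{equation}
The number $\nu_j$ is the arrival rate of customers who visit $j$ at least once. The function $\Lambda_j$ belongs to an M/M/1 queue with arrival rate $\nu_j$ and load $\rho_j$. Formula \eqref{eq:DM} assigns to that queue the exponent
\begin{equation}\label{eq:K}
K_j=2\sqrt{\frac{(\mu_j+\lambda_j)\theta_j-2(\mu_j-\lambda_j)}{G_{jj}}},
\qquad\text{and we set}\quad K=\min_jK_j .
\end{equation}
Theorem~\ref{thm:main} shows that $\log P(B>x)\sim-K\sqrt x$ in every network. If the minimum is attained at only one station, which we call \emph{critical}, it gives
\[
P(B>x)\sim C_*\,x^{-1/4}e^{-K\sqrt x},
\]
with $C_*$ as in \eqref{eq:Cstar}, and identifies the most likely path.

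As an illustration, take queues in series with arrival rate $\alpha$ and a unique slowest server, of rate $\mu_*$. Then
\begin{equation}\label{eq:tandem}
P(B>x)\sim\frac{\mu_*-\alpha}{\alpha\sqrt{2\pi K}}\,
\Big(\prod_{j:\,\mu_j\neq\mu_*}\frac{\mu_j}{\mu_j-\mu_*}\Big)\,x^{-1/4}e^{-K\sqrt x}.
\end{equation}
For $d=1$ this is the formula of \cite{GP}. In Sec.~\ref{sec:examples} we also give a network in which large populations are caused by one station and large areas by another.

The exponent comes from an inequality between the cost and the area of an arbitrary path (Proposition~\ref{prop:ineq}). We prove it by testing the rate function against the exit time of a tagged customer, and then comparing the stations through the quantiles of the densities proportional to $-\Lambda_j$. For the prefactor we use a time-dependent change of measure and a two-dimensional local limit theorem, as is done for random walks in \cite{DH,PW}. Twisting a network along one axis is a standard device \cite{McD}. The product functions that we use for this, and with them the $\Lambda_j$, appear in the study of the essential spectral radius by Ignatiouk-Robert and Tibi \cite{IRT}. Two further ingredients are an energy estimate that averages out the non-critical queues, and a signed count of level crossings that makes $C_*$ explicit. The consequences for simulation are drawn in Sec.~\ref{sec:conc}.

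\section{Functional setup}

We regard the outside as a station $0$ that is never empty, with $\mu_0=\lambda_0=\sum_j\alpha_j$, $r_{0l}=\alpha_l/\mu_0$ and $r_{00}=0$. Let $e_1,\dots,e_d$ be the unit vectors and $e_0=0$. When station $j$ is not empty, $Q$ jumps by $e_l-e_j$ at rate $\mu_jr_{jl}$. We write $\cL(q,q')$ for the rate of the jump from $q$ to $q'$. The stationary law is $\pi(q)=\prod_j(1-\rho_j)\rho_j^{q_j}$, and the time reversal of $Q$ is again a stable Jackson network \cite{Kelly}. The letters $c,C$ denote positive constants that may change from line to line.

For $\bp=(p_1,\dots,p_d)\in\R^d$, with $p_0=0$, let
\[
S_j(\bp)=\sum_{l=0}^dr_{jl}e^{p_l-p_j}-1,\qquad H(\bp)=\sum_{j=0}^d\mu_jS_j(\bp).
\]
For $q\in\R_+^d$, let $H(q,\bp)$ be the same sum with $S_j$ replaced by $\max(S_j,0)$ for each $j\ge1$ such that $q_j=0$. For an absolutely continuous $\phi:[0,M]\to\R^d_+$ with $\phi(0)=0$, put
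\begin{equation}\label{eq:I}
I_M(\phi)=\int_0^M\sup_{\bp}\big\{\bp\cdot\dot\phi(t)-H(\phi(t),\bp)\big\}\,dt ,
\end{equation}
and put $I_M(\phi)=\infty$ for other paths. We use the general upper bound of Dupuis, Ellis and Weiss, which reads as follows for our process.

\begin{theorem}[{\cite[Theorem 1.1]{DEW}}]\label{thm:DEW}
The function $I_M$ has compact level sets in the Skorokhod space $D([0,M],\R^d_+)$. If $Q(0)=0$, then for every closed set $F$,
\[
\limsup_{n\to\infty}\frac1n\log P\big(Q(n\,\cdot)/n\in F\big)\le-\inf_FI_M .
\]
\end{theorem}

The routing enters the variational problem through two elementary facts.

\begin{lemma}\label{lem:routing}
\textup{(i)} For all $j,l\ge1$ we have $\max(\nu_j,\nu_l)\,G_{jl}\le\lambda_l$.

\textup{(ii)} Put $z_j=e^{p_j}$ and $w_j=z_j-\sum_{l=0}^dr_{jl}z_l$ for $j\ge1$. Then
\[
z_j-1=\sum_{l=1}^dG_{jl}w_l\quad\text{and}\quad -H(\bp)=\sum_{l=1}^d\lambda_lw_l\,(e^{\theta_l-p_l}-1).
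\]
\end{lemma}

\begin{proof}
A customer at station $i$ visits $j$ with probability $G_{ij}/G_{jj}$. Hence $G_{jl}\le G_{ll}$, which is $\nu_lG_{jl}\le\lambda_l$. Also $G_{il}\ge(G_{ij}/G_{jj})G_{jl}$, and summing against $\alpha_i$ gives $\lambda_l\ge\nu_jG_{jl}$. For (ii), note that $w=(I-R)(z-1)$. So $\mu_0S_0=\alpha\cdot(z-1)=\lambda\cdot w$, while $\mu_lS_l=-\mu_lw_l/z_l$ for $l\ge1$.
\end{proof}

Every station is joined to $0$ by a route. Therefore, for all complex numbers $u_0,\dots,u_d$,
\begin{equation}\label{eq:connect}
\sum_j|u_j-u_0|^2\le C\sum_{j,l=0}^dr_{jl}|u_l-u_j|^2 .
\end{equation}
If $m$ is a product of geometric laws whose parameters are bounded away from $1$, the spectral gap of the M/M/1 queue and tensorization give
\begin{equation}\label{eq:poincare}
\Var_mf\le C\sum_j\sum_ym(y)\,|f(y+e_j)-f(y)|^2 .
\end{equation}
Together these give the known spectral gap of a Jackson network (see, e.g., \cite{LS}), and with it some rough bounds. Under $P_q$ the network starts from $q$, and $\tau$ and $B$ are the time and area until it empties.

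\begin{lemma}\label{lem:rough}
We have $P_q(\tau>t)\le Ce^{C|q|-ct}$ for $t\ge0$, and $P_q(B>u)\le Ce^{-c\sqrt u}$ for $u\ge C|q|^2$.
\end{lemma}

\begin{proof}
The Dirichlet form of $Q$ is $\frac12\sum_q\pi(q)\sum_{j,l}\lambda_jr_{jl}|f(q+e_l)-f(q+e_j)|^2$. By \eqref{eq:connect} and \eqref{eq:poincare} it is at least $c\Var_\pi f$, and $\Var_\pi f\ge\pi(0)\|f\|^2_{L^2(\pi)}$ if $f(0)=0$. So the semigroup killed at $0$ has norm at most $e^{-ct}$ in $L^2(\pi)$, and $P_q(\tau>t)\le\pi(q)^{-1/2}e^{-ct}$. If $B>u$ and $\tau\le\epsilon\sqrt u$, then more than $\sqrt u/\epsilon-|q|$ customers arrive by time $\epsilon\sqrt u$. For a small fixed $\epsilon$, a Poisson tail bound completes the proof.
\end{proof}

\section{Most likely paths}

We first put the stations on a common scale. For $\theta>0$ let
\[
\kappa(\theta)=\int_0^\theta(e^p-1)(e^{\theta-p}-1)\,dp=(e^\theta-1)\big(\theta\coth(\theta/2)-2\big),
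\]
so that $K_j^2=4\nu_j\kappa(\theta_j)$. Both $\kappa(\theta)$ and $\kappa(\theta)/(e^\theta-1)$ increase strictly from $0$ to $\infty$. Put $k=K^2/4$ and define $\bar\theta_j\le\theta_j$ by
\[
\nu_j\kappa(\bar\theta_j)=k .
\]
This amounts to slowing each server until its exponent equals $K$. Let $F_j$ be the distribution function on $[0,\bar\theta_j]$ with density
\[
F_j'(p)=k^{-1}\nu_j(e^p-1)(e^{\bar\theta_j-p}-1),
\]
and let $v_j(s)=\exp\big(\bar\theta_j-F_j^{-1}(s)\big)-1$ for $s\in[0,1]$.

\begin{lemma}\label{lem:quantile}
For all $j,l\ge1$ and $s\in[0,1]$ we have $\max(\nu_j,\nu_l)\,v_l(s)\ge\nu_jv_j(s)$.
\end{lemma}

\begin{proof}
Let $U$ have density proportional to $(e^p-1)(e^{\theta-p}-1)$ on $[0,\theta]$, and put $V_\theta=e^U-1$. The density of $U$ is symmetric about $\theta/2$, so $v_j(s)$ is the $(1-s)$-quantile of $V_{\bar\theta_j}$. With $\bar v=e^\theta-1$ and $\kappa=\kappa(\theta)$, the densities of $V_\theta$ and $V_\theta/\kappa$ on $(0,\infty)$ are proportional to
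\[
\frac{v\,(\bar v-v)^+}{(1+v)^2}\qquad\text{and}\qquad\frac{v\,(\bar v/\kappa-v)^+}{(1+\kappa v)^2}.
\]
As $\theta$ grows, $\bar v$ and $\kappa$ increase and $\bar v/\kappa$ decreases. Hence $V_\theta$ increases and $V_\theta/\kappa(\theta)$ decreases in the likelihood ratio order, and their quantiles do likewise.

If $\nu_l\le\nu_j$, then $\bar\theta_l\ge\bar\theta_j$ and so $v_l\ge v_j$. If $\nu_l\ge\nu_j$, then $\bar\theta_l\le\bar\theta_j$ and so $\nu_lv_l=kv_l/\kappa(\bar\theta_l)\ge kv_j/\kappa(\bar\theta_j)=\nu_jv_j$.
\end{proof}

\begin{lemma}\label{lem:H}
In the notation of Lemma~\ref{lem:routing}, suppose that $w_l\ge0$ and $0\le p_l\le\bar\theta_l$ for all $l\ge1$. If $j$ is an index that maximizes $F_j(p_j)$, then
\[
-H(\bp)\ \ge\ -\bar H(\bp):=\sum_{l=1}^d\lambda_lw_l(e^{\bar\theta_l-p_l}-1)\ \ge\ kF_j'(p_j).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\bar\theta_l\le\theta_l$. Let $s=F_j(p_j)$. Then $e^{\bar\theta_l-p_l}-1\ge v_l(s)$ for all $l$, with equality for $l=j$. By Lemmas~\ref{lem:routing} and~\ref{lem:quantile},
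\[
-\bar H(\bp)\ge\sum_lG_{jl}w_l\max(\nu_j,\nu_l)v_l(s)\ge\nu_jv_j(s)\sum_lG_{jl}w_l=\nu_jv_j(s)(e^{p_j}-1)=kF'_j(p_j).\qedhere
\]
\end{proof}

Our finer results need the following generic condition, in which the label is only a convention.

\begin{assumption}\label{ass:unique}
$K_1<K_j$ for all $j\ge2$.
\end{assumption}

Under this assumption we write $\theta=\theta_1$ and $\Lambda=\Lambda_1$. Then $\bar\theta_1=\theta$, and $\bar\theta_j<\theta_j$ for $j\ge2$. For $j\ge1$ put
\begin{equation}\label{eq:z}
h_j=\frac{G_{j1}}{G_{11}},\quad \tilde h_j=\frac{\nu_1G_{1j}}{\lambda_j},\quad
z_j(p)=1+h_j(e^p-1),\quad \tilde z_j(p)=1+\tilde h_j(e^{\theta-p}-1),
\end{equation}
and let $z_0=\tilde z_0=1$. Here $h_j$ is the probability that a customer at $j$ will visit station $1$, and $\tilde h_j$ is the same probability for the reversed network. For $j\ge2$ define the twisted loads
\[
\rho_j(p)=\rho_j\,z_j(p)\,\tilde z_j(p).
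\]
The last part of the next lemma says that an excursion of the critical station overloads no other station.

\begin{lemma}\label{lem:twist}
Under Assumption~\ref{ass:unique}, $h_j,\tilde h_j\in[0,1]$ and the following hold.
\begin{itemize}
\item[(i)] At $\bp=\log z(p)$ we have $S_j(\bp)=0$ for $j\ge2$, and $H(\bp)=\Lambda(p)$.
\item[(ii)] $\lambda_1\tilde z_1=\mu_1/z_1$, and $\sum_{j=0}^d\lambda_j\tilde z_jr_{jl}=\lambda_l\tilde z_l$ for $l\ge2$.
\item[(iii)] $\rho_j(p)<1$ for $j\ge2$ and $p\in[0,\theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:routing}(i) gives $h_j,\tilde h_j\le\nu_1/\max(\nu_1,\nu_j)\le1$. Part (i) is Lemma~\ref{lem:routing}(ii) with $w=(e^p-1)e_1/G_{11}$. Part (ii) follows from $\lambda_j\tilde z_j=\lambda_j+\nu_1(e^{\theta-p}-1)G_{1j}$, the traffic equations and $G=I+GR$. The bound on $h_j,\tilde h_j$ and Lemma~\ref{lem:quantile} at $s=0$ give
\begin{equation}\label{eq:ends}
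z_j(\theta)\le e^{\bar\theta_j}\quad\text{and}\quad\tilde z_j(0)\le e^{\bar\theta_j}.
\end{equation}
So (iii) holds at $p=0$ and $p=\theta$. It holds in between because $\log\rho_j(p)$ is convex.
\end{proof}

The most likely path of \cite{DM} with unit area, for the function $\Lambda$, is
\begin{equation}\label{eq:psi}
\psi^*(t)=-\frac2K\,\Lambda\Big(\theta-\frac{Kt}2\Big)\quad\text{for }0\le t\le a:=\frac{2\theta}K .
\end{equation}
We extend it by zero to $\R$.

\begin{proposition}\label{prop:ineq}
For every network, every $M$ and every path $\phi$,
\[
I_M(\phi)\ge K\sqrt{A(\phi)},\qquad\text{where }A(\phi)=\int_0^M|\phi(t)|\,dt .
\]
Under Assumption~\ref{ass:unique}, if $A(\phi)=1$ and $I_M(\phi)=K$, then $\phi=\psi^*(\cdot-s)e_1$ for some $s\in[0,M-a]$.
\end{proposition}

\begin{proof}
We may assume that $I_M(\phi)<\infty$ and $A=A(\phi)>0$.

\emph{A tagged customer.} Let $\sigma_j(t)$ be the first zero of $\phi_j$ in $[t,M]$, or $M$ if there is none. This function is nondecreasing and left-continuous. Place a customer at station $j$ at time $t$, and let it follow a random route $j=j_0,j_1,\dots,j_N$ drawn from $R$, waiting at each station until $\phi$ vanishes there. It leaves at time $D_j(t)=\sigma_{j_N}\circ\dots\circ\sigma_{j_0}(t)$. Put $D_0(t)=t$ and, for $\eta>0$,
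\[
Z_j(t)=Ee^{\eta D_j(t)},\qquad p_j(t)=\log Z_j(t)-\eta t\in[0,\eta(M-t)].
\]
Each $Z_j$ is nondecreasing and left-continuous, and $Z_j(t)=\sum_{l=0}^dr_{jl}Z_l(\sigma_j(t))$ for $j\ge1$.

This has two consequences. First, the vector $w(t)$ associated with $\bp(t)$ is nonnegative, and $w_j(t)=0$ when $\phi_j(t)=0$. Hence $H(\phi(t),\bp(t))=H(\bp(t))$. Second, $Z_j$ is constant on each interval on which $\phi_j>0$. Since $\phi(0)=0$ and $\bp(M)=0$, integration by parts gives $\int_0^Mp_j\dot\phi_j\,dt=\eta\int_0^M\phi_j\,dt$. Using $\bp(t)$ in \eqref{eq:I}, we obtain
\begin{equation}\label{eq:dual}
I_M(\phi)\ge\eta A-\int_0^MH(\bp(t))\,dt .
\end{equation}

\emph{The choice of $\eta$.} The quantity $\max_j\sup_{0<t\le M}(p_j(t)-\bar\theta_j)$ is Lipschitz in $\eta$ and negative at $\eta=0$. It tends to infinity with $\eta$ because $\phi\ne0$. Fix $\eta>0$ at which it vanishes. Then $U(t)=\max_jF_j(p_j(t))$ has supremum $1$ on $(0,M]$, and $U(M)=0$.

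Each $p_j(t)+\eta t$ is nondecreasing, so $U(t)+Ct$ is nondecreasing for some $C$. At almost every $t$, the function $U$ and all the $p_j$ are differentiable. With $j$ a maximizing index at such a time, Lemma~\ref{lem:H} gives
\[
-\dot U(t)=-F_j'(p_j(t))\,\dot p_j(t)\le\eta F'_j(p_j(t))\le-\frac\eta k\bar H(\bp(t)).
\]
Monotonicity of $U(t)+Ct$ implies $U(t)-U(M)\le-\int_t^M\dot U$, and $-\bar H\ge0$. Therefore
\begin{equation}\label{eq:keta}
-\int_0^MH(\bp(t))\,dt\ge-\int_0^M\bar H(\bp(t))\,dt\ge\frac k\eta .
\end{equation}
With \eqref{eq:dual} this gives $I_M(\phi)\ge\eta A+k/\eta\ge2\sqrt{kA}=K\sqrt A$.

\emph{Equality: the critical queue.} Now let Assumption~\ref{ass:unique} hold, with $A=1$ and $I_M(\phi)=K$. Then $\eta=K/2$, and equality holds in \eqref{eq:dual} and \eqref{eq:keta}. For $l\ge2$ we have $\bar\theta_l<\theta_l$, so $w_l=0$ almost everywhere, and on all of $(0,M]$ by left-continuity. Thus $\bp(t)=\log z(p_1(t))$ and $H(\bp(t))=\Lambda(p_1(t))$. Moreover $p_1(t)=0$ when $\phi_1(t)=0$, whence $p_1(t)=\eta(\sigma_1(t)-t)$.

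By \eqref{eq:ends} and the choice of $\eta$, we must have $\sup_tp_1(t)=\theta$. So the longest component of $\{t\in(0,M):\phi_1(t)>0\}$ is an interval $(s,s+a)$. This interval alone contributes $k/\eta$ to \eqref{eq:keta}, so there is no other component.

\emph{Equality: the other queues.} For almost every $t$, the vector $\bp(t)$ attains the supremum in \eqref{eq:I}. Hence $\dot\phi=\sum_{j=0}^db_j\mu_j\nabla S_j(\bp)$, where $b_j\in[0,1]$, and $b_j=1$ if $j=0$ or $\phi_j>0$. Evaluate $z,\tilde z$ at $p_1(t)$ and put $u_j=b_j\mu_j/z_j$. Since $S_l=0$ for $l\ge2$,
\[
\dot\phi_l/z_l=\sum_{j=0}^du_jr_{jl}-u_l,\qquad l\ge2 .
\]
Let $(\hat u_l)_{l\ge2}$ solve $\hat u_l=u_0r_{0l}+u_1r_{1l}+\sum_{j\ge2}\hat u_jr_{jl}$, and put $\Delta_l=u_l-\hat u_l$. Then $\dot\phi_l/z_l=\sum_{j\ge2}\Delta_jr_{jl}-\Delta_l$. As $u_1\le\lambda_1\tilde z_1$, Lemma~\ref{lem:twist} gives $\hat u_l\le\lambda_l\tilde z_l<\mu_l/z_l$. So $\Delta_l>0$ when $\phi_l>0$. Almost everywhere on $\{\phi_l=0\}$ we have $\dot\phi_l=0$, that is, $\Delta_l=\sum_{j\ge2}\Delta_jr_{jl}$. Because $R$ has spectral radius less than one, it follows that all $\Delta_l\ge0$.

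Let $(N_j)_{j\ge2}$ be the positive solution of $N_j=1+\sum_{l\ge2}r_{jl}N_l$. Then $\sum_{l\ge2}N_l\dot\phi_l/z_l=-\sum_l\Delta_l\le0$. So $V=\sum_{l\ge2}N_l\phi_l/z_l$ satisfies $\dot V\le CV$ on each of $(0,s)$, $(s,s+a)$ and $(s+a,M)$. Gronwall's inequality, applied to these intervals in turn, gives $\phi_l\equiv0$ for $l\ge2$.

Finally, for almost every $t\in(s,s+a)$ the number $p_1(t)$ maximizes $p\,\dot\phi_1(t)-\Lambda(p)$, by Lemma~\ref{lem:twist}(i). Hence $\dot\phi_1=\Lambda'(p_1)$, which integrates to \eqref{eq:psi}.
\end{proof}

From now on $n=\sqrt x$. By Lemma~\ref{lem:rough} we may fix $M>2\max_j\theta_j/K$ with $P(\tau>Mn)\le Ce^{-(K+1)n}$. Extend the path of a busy period by zero outside $[0,\tau]$. Under Assumption~\ref{ass:unique}, call the busy period \emph{$\epsilon$-regular} if $\tau\le Mn$ and, for some $s_0\in\R$,
\[
\sup_{t\in\R}\big|Q(t)-n\psi^*((t-s_0)/n)\,e_1\big|<\epsilon n .
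\]

\begin{proposition}\label{prop:upper}
In every network, $\limsup_{n\to\infty}n^{-1}\log P(B>n^2)\le-K$. Under Assumption~\ref{ass:unique}, for every $\epsilon>0$,
\[
\limsup_{n\to\infty}\frac1n\log P(B>n^2,\ \text{the busy period is not $\epsilon$-regular})<-K .
\]
\end{proposition}

\begin{proof}
Start the network empty. The first busy period begins before time $1$ with a fixed positive probability, independently of its path. If it does, and if $B>n^2$ and $\tau\le Mn$, then $Q(n\,\cdot)/n$ lies in the closed set $\{A\ge1\}$ of paths on $[0,M+1]$. Theorem~\ref{thm:DEW} and Proposition~\ref{prop:ineq} give the first claim.

For the second, we may take $\epsilon$ small. Consider the closed subset of paths at uniform distance at least $\epsilon$ from all the paths in the equality case of Proposition~\ref{prop:ineq}. Compactness of level sets shows that the infimum of $I_{M+1}$ over this subset exceeds $K$. Suppose instead that $Q(n\,\cdot)/n$ is within $\epsilon$ of one of those paths. As $B>n^2$, the first busy period ends after the peak of that path, at a time when its height is below $\epsilon$. The busy period is then $\epsilon$-regular.
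\end{proof}

\section{Tail asymptotics}

Assumption~\ref{ass:unique} is in force until Theorem~\ref{thm:main}. Write $Q=(X,Y)$ with $X=Q_1$. The \emph{free process} is obtained by letting server $1$ work at all times, so that $X$ takes values in $\Z$. It agrees with $Q$ while $X>0$.

Fix $\epsilon_0>0$ and $\bar\rho<e^{-2\epsilon_0}$ such that $\rho_j(p)\le\bar\rho$ for all $j\ge2$ and $p\in[-\epsilon_0,\theta+\epsilon_0]$. For such $p$, let $m_p$ be the product of geometric laws on $\Z_+^{d-1}$ with parameters $\rho_j(p)$. Put $g_j=(\log z_j)'\in[0,1]$, so that $g_0=0$ and $g_1=1$, and define
\[
V_p(y)=\sum_{j\ge2}(1-g_j(p))\,y_j,\qquad \bar V(p)=\sum_ym_p(y)V_p(y).
\]
Since $1-g_j=(1-h_j)/z_j$,
\begin{equation}\label{eq:Gamma}
\Gamma:=\int_0^\theta\bar V(p)\,dp=\sum_{j\ge2}\int_0^\theta\frac{1-h_j}{z_j(p)}\,\frac{\rho_j(p)}{1-\rho_j(p)}\,dp .
\end{equation}
The function $\Lambda$ is strictly convex and symmetric about $\theta/2$. Let
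\[
\gamma=\Lambda'(\theta)=-\Lambda'(0)=\frac{\mu_1-\lambda_1}{G_{11}},\qquad
\Xi=\int_0^\theta(p-\theta/2)^2\Lambda''(p)\,dp .
\]

\subsection{The change of measure}

For a duration $T>0$ let
\[
J(T)=\max_\eta\Big\{\eta x-\int_0^T\Lambda(p(t))\,dt\Big\},\qquad\text{where }p(t)=\frac\theta2+\eta\Big(\frac T2-t\Big).
\]
From now on $\eta=\eta(T)>0$ is the maximizer, and $\vartheta=\eta T=p(0)-p(T)$. Symmetry and optimality give
\begin{equation}\label{eq:means}
\int_0^T\Lambda'(p(t))\,dt=0,\qquad
x=\int_0^T(T-t)\Lambda'(p(t))\,dt=T^2\int_{-1/2}^{1/2}u\,\Lambda'(\theta/2+\vartheta u)\,du .
\end{equation}
So $\vartheta$ is a smooth, strictly decreasing function of $T/n$. At $\vartheta=\theta$ the last integral equals $k/\theta^2$ and has $\vartheta$-derivative $\Xi/\theta^3$. Thus at $T=an$ we have $\vartheta=\theta$, $\eta=\sqrt k/n$ and $d\vartheta/dT=-2k\eta/\Xi$. Since $J'(T)=-\Lambda((\theta+\vartheta)/2)$, the function $J$ has its unique minimum at $an$, and
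\begin{equation}\label{eq:J}
J(an)=Kn,\qquad J''(an)=\frac{\gamma k^{3/2}}{\Xi\,n}.
\end{equation}
Fix $a_-<a$ so close to $a$ that $\vartheta\le\theta+2\epsilon_0$ for all $T\in\cT:=[a_-n,Mn]$. The ratio $J(T)/n$ depends only on $T/n$. Hence, for $T\in\cT$,
\begin{equation}\label{eq:Jquad}
c\le\eta n\le C,\qquad|\vartheta-\theta|\le C|T-an|/n,\qquad J(T)\ge Kn+c(T-an)^2/n .
\end{equation}

Write $z^q=\prod_jz_j^{q_j}$. By Lemma~\ref{lem:twist}(i), $q\mapsto z(p)^q$ is an eigenfunction of the generator of the free process, with eigenvalue $\Lambda(p)$. This algebraic identity also holds for complex $p$ near the real axis. For $T\in\cT$, let $\tilde P$ be the law on $[0,T]$ of the free process with the rates $\mu_jr_{jl}$ replaced by $\mu_jr_{jl}z_l(p(t))/z_j(p(t))$. Girsanov's formula shows that the free process has density
\begin{equation}\label{eq:girsanov}
z(p(0))^{Q(0)}\,z(p(T))^{-Q(T)}\,e^{-J(T)}\,e^{-\eta(A_T-x)}\,W
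\end{equation}
with respect to $\tilde P$, where
\[
A_T=\int_0^T\big(X(t)+|Y(t)|\big)\,dt,\qquad W=\exp\Big(\eta\int_0^TV_{p(t)}(Y(t))\,dt\Big).
\]

\subsection{Averaging the non-critical queues}

In this subsection $e_0=e_1=0$ in the space of $y$, and $\Delta_{jl}=\one\{l=1\}-\one\{j=1\}$ is the change in $X$ when a customer moves from $j$ to $l$. For complex $s$ let
\[
\cA_{p,s}f(y)=\sum_{j:\ j\le1\text{ or }y_j>0}\ \sum_{l=0}^d\mu_jr_{jl}\frac{z_l(p)}{z_j(p)}\big[e^{s\Delta_{jl}}f(y-e_j+e_l)-f(y)\big].
\]
For a small constant $\delta>0$, let $D=\{y:|y|\le\delta n\}$, and let $\cD$ be the event that $Y$ stays in $D$ during $[0,T]$. Norms, inner products and variances at time $t$ are those of $L^2(m_{p(t)})$.

\begin{lemma}\label{lem:energy}
Let $T\in\cT$. Suppose that $f_t$ vanishes outside $D$ and satisfies
\[
-\partial_tf_t=\one_D\big(\cA_{p(t),s(t)}+\eta U_t\big)f_t+\varrho_t,\qquad\text{where }\re U_t(y)\le2|y| .
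\]
Consider two cases. In the first, $s=i\beta$ with $\beta$ real, and we put $\omega=-c(1-\cos\beta)$. In the second, $f$ and $s$ are real with $|s|\le1$, and we put $\omega=s\Lambda'(p)+Cs^2$. For suitable $c,C$ and all small $\delta$, in either case,
\[
-\frac d{dt}\|f_t\|^2\le-c\Var f_t+\Big(2\omega(t)+\frac Cn\Big)\|f_t\|^2+2|\langle\varrho_t,f_t\rangle| .
\]
\end{lemma}

\begin{proof}
Put $\Phi_{jl}=\lambda_j\tilde z_jr_{jl}z_l$. Shifting the summation variable gives
\[
\langle\cA_{p,s}f,f^\circ\rangle=\sum_ym_p(y)\sum_{j,l=0}^d\Phi_{jl}\big[e^{s\Delta_{jl}}f(y+e_l)-f(y+e_j)\big]\overline{f^\circ(y+e_j)} .
\]
By Lemma~\ref{lem:twist}, $\sum_l\Phi_{jl}=\sum_l\Phi_{lj}$ for each $j\ge2$. The flow $\Phi$ is then also balanced at the pair $\{0,1\}$ taken together. In particular, $m_p$ is invariant for $\cA_{p,0}$. Differentiating the eigenvalue identity in $p$ and averaging over $m_p$ gives $\sum\Phi_{jl}(g_l-g_j)=\Lambda'(p)$. By balance, this says that $\sum\Phi_{jl}\Delta_{jl}=\Lambda'(p)$.

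In the first case, put $u_j(y)=e^{i\beta\one\{j=1\}}f(y+e_j)$. Balance, \eqref{eq:connect} and \eqref{eq:poincare} give
\[
-\re\langle\cA_{p,i\beta}f,f\rangle=\frac12\sum_ym_p(y)\sum_{j,l}\Phi_{jl}|u_l(y)-u_j(y)|^2\ge c\Var f+c(1-\cos\beta)\|f\|^2 .
\]
In the second case, note that shifts are bounded operators on $L^2(m_p)$, so $\|f(\cdot+e_j)-f\|^2\le C\Var f$. Therefore
\[
\langle(\cA_{p,s}-\cA_{p,0})f,f\rangle\le\big(s\Lambda'(p)+Cs^2\big)\|f\|^2+C|s|\,\|f\|\sqrt{\Var f}.
\]
In both cases we obtain $\re\langle\cA_{p,s}f,f\rangle\le-c\Var f+\omega\|f\|^2$.

We have $|\partial_t\log m_{p(t)}(y)|\le C(1+|y|)/n$. So the potential and the motion of the measure add at most $Cn^{-1}\langle(1+|y|)f,f\rangle$ to $-\frac d{dt}\|f\|^2$. Splitting $f$ into its mean and the remainder, and using that $f$ vanishes outside $D$, we get
\[
\langle|y|f,f\rangle\le C\|f\|^2+2\delta n\Var f .
\]
For small $\delta$ the last term is absorbed by the variance term.
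\end{proof}

With $\varrho=0$, the Feynman--Kac formula turns Lemma~\ref{lem:energy} into the following bound, valid when $Y(0)=y$:
\begin{equation}\label{eq:FK}
\Big|\tilde E\Big[e^{\int_0^Ts\,dX+\eta\int_0^TU_t(Y(t))\,dt}f_T(Y(T));\,\cD\Big]\Big|
\le\frac{C\,\|f_T\|}{\sqrt{m_{p(0)}(y)}}\exp\Big(\int_0^T\omega(t)\,dt\Big).
\end{equation}

Let $L=\lceil n^{1/4}\rceil$ and $\chi(u)=e^{-u}\one\{u>0\}$. For states $q=(\ell,y)$ and $q'=(\ell',y')$ with $\ell,\ell'\in\{L,L+1\}$, and for $v\in\R$, define
\[
\cR_T(q,q',v)=\tilde E_q\big[W\chi(\eta(A_T-v));\ Q(T)=q',\ \cD,\ X>0\text{ on }[0,T]\big].
\]

\begin{proposition}\label{prop:local}
Let $\delta$ be small.
\begin{itemize}
\item[(i)] Uniformly in $T\in\cT$, $q$, $q'$ and $v$,
\[
\cR_T(q,q',v)\le\frac Cn\Big(\frac{m_{p(T)}(y')}{m_{p(0)}(y)}\Big)^{1/2}.
\]
\item[(ii)] If $y,y'$ are fixed and $T/n\to a$, then uniformly in $|v-x|\le n$,
\[
n\,\cR_T(q,q',v)\to\frac{\sqrt k\,e^\Gamma}{2\pi\sqrt{2\gamma\Xi}}\,m_0(y').
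\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Removing the constraint $X>0$.} For (i) it can be dropped. For (ii) we show that dropping it changes $\cR_T$ by $o(1/n)$. If $X$ reaches $0$, then either $X(t)\le L/2$ at some integer time $t\le T$, or there are at least $L/2$ jumps between two consecutive integer times. The latter has probability at most $Cne^{-cL}$.

The function $t\mapsto\int_0^t\Lambda'(p(u))\,du$ is concave, vanishes at $0$ and $T$, and is at least $cT$ at $T/2$. So it is at least $c\min(t,T-t)$. Apply \eqref{eq:FK} with $U=0$ and $f_T=\one_D$, taking $s=-\epsilon\one_{[0,t]}$ if $t\le T/2$ and $s=\epsilon\one_{[t,T]}$ otherwise. For a small fixed $\epsilon$ we have $\int\omega\le0$, and Markov's inequality gives
\[
\tilde P_q\big(X(t)\le L/2,\ X(T)\ge L,\ \cD\big)=O(e^{-\epsilon L/2}).
\]
By \eqref{eq:FK} we also have $\tilde E_q[W^2;\cD]=O(1)$. A union bound over $t$ and the Cauchy--Schwarz inequality prove the claim.

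\emph{Fourier inversion.} The function $\chi$ lies between continuous integrable functions that have compactly supported Fourier transforms and integrals arbitrarily close to $1$ \cite{GV}. So it suffices to treat such a function $\chi_0$ in place of $\chi$, with the limit in (ii) multiplied by $\hat\chi_0(0)=\int\chi_0$. The expectation then equals
\begin{equation}\label{eq:fourier}
\frac1{4\pi^2\eta}\int_{-\pi}^\pi\int_\R\hat\chi_0(\xi/\eta)\,e^{-i\zeta(\ell'-\ell)-i\xi(v-\ell T)}\,\Psi(\zeta,\xi)\,d\xi\,d\zeta,
\end{equation}
where, with $\beta(t)=\zeta+\xi(T-t)$,
\[
\Psi(\zeta,\xi)=\tilde E_q\Big[W\exp\Big(i\int_0^T\beta\,dX+i\xi\int_0^T|Y|\,dt\Big);\ Y(T)=y',\ \cD\Big].
\]
This is the expectation in \eqref{eq:FK} with $s=i\beta$, $U_t=V_{p(t)}+i(\xi/\eta)|y|$ and $f_T=\one_{\{y'\}}$.

On the support of the integrand, $|\xi|T\le C$. On the corresponding compact set, the function $(\zeta,\xi T)\mapsto\int_0^1(1-\cos(\zeta+\xi Tu))\,du$ vanishes only at the origin, where its Hessian is positive definite. So \eqref{eq:FK} gives
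\begin{equation}\label{eq:dominate}
|\Psi(\zeta,\xi)|\le C\Big(\frac{m_{p(T)}(y')}{m_{p(0)}(y)}\Big)^{1/2}e^{-c(n\zeta^2+n^3\xi^2)} .
\end{equation}
Inserting this into \eqref{eq:fourier} proves (i).

\emph{The limit of $\Psi$.} In the setting of (ii), keep $n^{1/2}\zeta$ and $n^{3/2}\xi$ fixed, so that $\beta=O(n^{-1/2})$. Let $f_t$ solve the equation of Lemma~\ref{lem:energy} with the above data and $\varrho=0$, so that $\Psi=f_0(y)$. We compare it with $f^0_t=m_{p(T)}(y')\,e^{\Omega_t}u_t\one_D$, where
\[
u_t(y)=\prod_{j\ge2}\Big(\frac{z_j(p(t)+i\beta(t))}{z_j(p(t))}\Big)^{y_j},\qquad
\Omega_t=\int_t^T\big[\Lambda(p+i\beta)-\Lambda(p)+\eta\bar V(p)\big]\,du .
\]
The eigenvalue identity gives $\cA_{p,i\beta}u_t=(\Lambda(p+i\beta)-\Lambda(p))u_t$. Also $\re\Omega_t\le C$ and
\[
|u_t|\le1,\qquad|u_t-1|\le Cn^{-1/2}|y|,\qquad|\partial_t\log u_t|\le Cn^{-3/2}|y| .
\]
Truncation to $D$ causes errors of norm $O(e^{-c\delta n})$. Hence $f^1_t=f_t-f^0_t$ solves the equation of Lemma~\ref{lem:energy} with
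\[
\varrho_t=\eta\,m_{p(T)}(y')\,e^{\Omega_t}\big(V_{p(t)}-\bar V(p(t))\big)+O(n^{-3/2})\quad\text{in norm}.
\]
The leading term has mean zero, so $|\langle\varrho_t,f^1_t\rangle|\le Cn^{-1}(\Var f^1_t)^{1/2}+Cn^{-3/2}\|f^1_t\|$. Thus
\begin{equation}\label{eq:error}
-\frac d{dt}\|f^1_t\|^2\le-c\Var f^1_t+\frac Cn\|f^1_t\|^2+\frac C{n^2}.
\end{equation}
It follows that $\|f^1_t\|$ and $\int_0^T\Var f^1_t\,dt$ are bounded. So there is a time $t_1\in[T-n^{1/4},T]$ with $\Var f^1_{t_1}=O(n^{-1/4})$.

The mean $\langle f^1_t,1\rangle$ is $O(n^{-1/2})$ at $t=T$. Its derivative is also $O(n^{-1/2})$, because $m_p$ is invariant for $\cA_{p,0}$, the operator $\cA_{p,i\beta}-\cA_{p,0}$ has norm $O(n^{-1/2})$, and the remaining terms are $O(1/n)$. Therefore $\|f^1_{t_1}\|\to0$, and \eqref{eq:error} on $[0,t_1]$ gives $\|f^1_0\|\to0$. Expanding $\Omega_0$ and using \eqref{eq:means}, we conclude that
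\[
\Psi(\zeta,\xi)=m_0(y')\exp\Big(\Gamma+i\xi x-\frac12\int_0^T\beta^2\Lambda''(p)\,dt\Big)+o(1).
\]

By symmetry, the last integral is $2\gamma(\zeta+\xi T/2)^2/\eta+\Xi\xi^2/\eta^3+o(1)$. Also $\zeta(\ell'-\ell)\to0$ and $\xi(v-\ell T-x)\to0$. By \eqref{eq:dominate} we may pass to the limit in \eqref{eq:fourier}. The Gaussian integral equals $2\pi\eta^2/\sqrt{2\gamma\Xi}$ and $\eta n\to\sqrt k$, which proves (ii).
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
In every stable open Jackson network, with $K$ as in \eqref{eq:K},
\[
\lim_{x\to\infty}\frac1{\sqrt x}\log P(B>x)=-K .
\]
Under Assumption~\ref{ass:unique} the following also hold as $x\to\infty$.
\begin{itemize}
\item[(i)] $P(B>x)\sim C_*\,x^{-1/4}e^{-K\sqrt x}$, where, with $\Gamma$ as in \eqref{eq:Gamma},
\begin{equation}\label{eq:Cstar}
C_*=\frac{\mu_1-\lambda_1}{\mu_0\,G_{11}\sqrt{2\pi K}}\;e^\Gamma\prod_{j\ge2}\frac1{1-\rho_j(\theta)} .
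\end{equation}
\item[(ii)] Conditionally on $B>x$, we have in probability
\[
\frac\tau{\sqrt x}\to\frac{2\theta}K\qquad\text{and}\qquad
\sup_{0\le t\le\tau}\Big|\frac{Q(t)}{\sqrt x}-\psi^*\Big(\frac t{\sqrt x}\Big)e_1\Big|\to0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We begin under Assumption~\ref{ass:unique}. The plan is to count large busy periods of the stationary process by the crossings of a low level at their two ends, with signs chosen so that each is counted once.

\emph{A signed count.} A \emph{crossing} is a jump $q\to q'$ in which $X$ moves between $L$ and $L+1$. Its sign $\Delta(q,q')=\pm1$ is the change in $X$. Fix a small $\delta<1/4$. Call a pair of crossing times $s<t$ in a busy period \emph{admissible} if:
\begin{itemize}
\item $t-s\in\cT$, and $X>0$ and $Y\in D$ on $[s,t)$;
\item the areas $B^-$ and $B^+$ swept in the busy period before $s$ and after $t$ are at most $\delta x$;
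\item the total area $B$ exceeds $x$.
\end{itemize}
Give the pair a weight equal to minus the product of its two signs. Let $\cN$ be the total weight of the admissible pairs in the busy period.

Suppose that $B>x$ and that the busy period is $\epsilon$-regular, where $\epsilon$ is small compared with $\delta$ and $a-a_-$. Let $t_0=s_0+an/2$, and let $\mathcal I$ be the maximal interval around $t_0$ on which $X>0$. For large $n$, the admissible pairs are exactly the pairs of crossing times in $\mathcal I$ with $s<t_0<t$. Indeed, the area on each side of $t_0$ exceeds $\delta x$, so admissible pairs have this form. Conversely, $\psi^*((u-s_0)/n)\le2\epsilon$ at any crossing time $u$. So a pair of this form has $s\le s_0+C\epsilon n$ and $t\ge s_0+(a-C\epsilon)n$, which makes it admissible.

The signs of the crossings in $\mathcal I$ sum to $1$ before $t_0$ and to $-1$ after $t_0$. Hence $\cN=1$ for such a busy period. In general $\cN=0$ when $B\le x$, and $|\cN|$ is at most the square of the number of jumps in the busy period, which has all moments by Lemma~\ref{lem:rough}. Proposition~\ref{prop:upper} and H\"older's inequality now give
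\begin{equation}\label{eq:count}
P(B>x)=E\cN+O(e^{-(K+c)n}).
\end{equation}

\emph{The mean of the count.} In stationarity, busy periods begin at rate $\pi(0)\mu_0$, so weight accumulates at rate $\pi(0)\mu_0E\cN$. We compute this rate in a second way. Crossings $q^1\to q^2$ occur at rate $\pi(q^1)\cL(q^1,q^2)$. Given one of them, the past is the reversed network started from $q^1$, and the future is an independent copy of the network started from $q^2$. Apply the compensation formula to the second crossing $q^3\to q^4$, and \eqref{eq:girsanov} to the path in between. This gives
\begin{multline}\label{eq:palm}
\pi(0)\mu_0\,E\cN=-\sum_{q^1\to q^2}\ \sum_{q^3\to q^4}\pi(q^1)\,\cL(q^1,q^2)\Delta(q^1,q^2)\,\cL(q^3,q^4)\Delta(q^3,q^4)\\
\times\int_\cT\frac{z(p(0))^{q^2}}{z(p(T))^{q^3}}\,e^{-J(T)}\,
E\Big[e^{\eta(B^-+B^+)}\cR_T(q^2,q^3,x-B^--B^+);\ B^\pm\le\delta x\Big]\,dT .
\end{multline}
The sums run over crossings. The variables $B^-$ and $B^+$ are independent. They are the areas until emptying of the reversed network from $q^1$ and of the network from $q^4$.

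\emph{Domination.} Let $y,y'\in D$ be the $Y$-components of $q^2,q^3$. For $u\le\delta x$ we have $2\eta u\le C\sqrt\delta\sqrt u$. So for small $\delta$, Lemma~\ref{lem:rough} applied to the reversed network gives
\begin{equation}\label{eq:outside}
E[e^{2\eta B^-};B^-\le\delta x]\le Ce^{C\eta|q^1|^2}\le Ce^{C\delta|y|}.
\end{equation}
The same bound holds for $B^+$, with $y'$ in place of $y$. Since $\tilde z_j(p(0))\ge e^{-\epsilon_0}$ and $z_j(p(T))\ge e^{-\epsilon_0}$,
\[
\pi(q^1)\frac{z(p(0))^{q^2}}{z(p(T))^{q^3}}\le Ce^{(\vartheta-\theta)L}\,m_{p(0)}(y)\,e^{\epsilon_0(|y|+|y'|)} .
\]
Substitute $T=an+u\sqrt n$ and multiply \eqref{eq:palm} by $\sqrt n\,e^{Kn}$. By these bounds, \eqref{eq:Jquad} and Proposition~\ref{prop:local}(i), the resulting integrand in $u$ is at most
\[
Ce^{-cu^2+C|u|}\big(\bar\rho^{1/2}e^{\epsilon_0+C\delta}\big)^{|y|+|y'|}
\]
in absolute value. For small $\delta$ this is integrable in $u$ and summable in $y,y'$.

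\emph{The limit.} Fix $u$, $y$, $y'$ and the types of the two jumps. Lemma~\ref{lem:rough} shows that $B^\pm=O(L^2)=o(n)$ in probability, and \eqref{eq:outside} gives uniform integrability. So $n$ times the expectation in \eqref{eq:palm} tends to the limit in Proposition~\ref{prop:local}(ii). We also have $p(0)\to\theta$, $p(T)\to0$ and $(\vartheta-\theta)L\to0$. Hence, with $y^1$ the $Y$-component of $q^1$,
\[
\pi(q^1)\cL(q^1,q^2)\frac{z(p(0))^{q^2}}{z(p(T))^{q^3}}\to
\frac{\pi(0)}{\prod_{j\ge2}(1-\rho_j(\theta))}\;m_\theta(y^1)\,\cL(q^1,q^2)\,z(\theta)^{q^2-q^1}.
\]
The two signed sums are now mean drifts of $X$ under the rates twisted by $z(\theta)$ and $z(0)=1$. By the identity $\sum\Phi_{jl}\Delta_{jl}=\Lambda'(p)$ from the proof of Lemma~\ref{lem:energy}, they equal $\Lambda'(\theta)=\gamma$ and $\Lambda'(0)=-\gamma$. With \eqref{eq:J}, dominated convergence gives
\[
\sqrt n\,e^{Kn}\mu_0\,E\cN\to
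\frac{\gamma^2}{\prod_{j\ge2}(1-\rho_j(\theta))}\cdot\frac{\sqrt k\,e^\Gamma}{2\pi\sqrt{2\gamma\Xi}}\cdot\Big(\frac{2\pi\Xi}{\gamma k^{3/2}}\Big)^{1/2}
=\frac{\gamma\,e^\Gamma}{\sqrt{2\pi K}\prod_{j\ge2}(1-\rho_j(\theta))}.
\]
Together with \eqref{eq:count}, this proves (i).

\emph{The path.} Repeat the computation without signs, counting only pairs in busy periods with $|\tau-an|>\epsilon n$. The same domination applies. The pointwise limit is now zero, because the times to empty from $q^1$ and $q^4$ are $O(L)$ in probability. Every sufficiently regular busy period with $B>x$ contains an admissible pair, so $\tau/n\to a$ in conditional probability. By (i) and Proposition~\ref{prop:upper}, for every $\epsilon$ the busy period is $\epsilon$-regular with conditional probability tending to one. Regularity forces $-C\epsilon n\le s_0\le\tau-an+C\epsilon n$, and (ii) follows.

\emph{Ties.} It remains to prove the logarithmic lower bound without Assumption~\ref{ass:unique}. Label a minimizing station $1$ and increase all the other service rates. The new network satisfies Assumption~\ref{ass:unique} and has the same $K$. Run both networks with the same arrivals, the same sequence of routing decisions at each station, and proportionally scaled service times. By induction, each service completion occurs no later in the faster network; this is the standard monotonicity of Jackson-type networks \cite{BF}. Its population, and hence its $B$, is no larger. Part (i) for the faster network gives the lower bound, and Proposition~\ref{prop:upper} gives the upper bound.
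\end{proof}

\section{Examples}\label{sec:examples}

To evaluate $K$ and $C_*$ one needs a single matrix inversion and $d-1$ elementary integrals.

\subsection{Queues in series}

Here $\lambda_j=\alpha$ and $G_{jj}=1$ for all $j$, so the critical station is the slowest one. Suppose that it is unique, and give it the label $1$ wherever it stands in the line.

A station upstream of it has $h_j=1$ and $\tilde h_j=0$. It contributes nothing to $\Gamma$, and $\rho_j(\theta)=\mu_1/\mu_j$. A station downstream has $h_j=0$ and $\tilde h_j=1$. Then $\rho_j(\theta)=\rho_j$, and its contribution to $\Gamma$ is
\[
\int_0^\theta\frac{\rho_je^{u}}{1-\rho_je^{u}}\,du=\log\frac{1-\rho_j}{1-\mu_1/\mu_j}.
\]
In both cases the station multiplies $C_*$ by $\mu_j/(\mu_j-\mu_1)$, which proves \eqref{eq:tandem}. The answer does not depend on the order of the servers, as Weber's interchangeability theorem \cite{Weber} requires.

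\subsection{A lightly loaded critical station}

Let all customers arrive at station $2$, at rate $1$, with $\mu_2=1.25$. One in a hundred then visits station $1$, where $\mu_1=0.02$, and the others leave. The loads are $\rho_1=0.5$ and $\rho_2=0.8$. By the product form, a large stationary population sits almost entirely at station $2$. However,
\[
K_1\approx0.0564<K_2\approx0.0911,
\]
so a large area is swept almost entirely at station $1$. With $h_2=0.01$ and $\tilde h_2=0$, formula \eqref{eq:Cstar} gives $C_*\approx1.43$. For a single queue, the paths to a great height and to a large area differ in shape \cite{DM}. In a network they can also lie on different axes.

\section{Conclusions and discussion on simulation}\label{sec:conc}

Suppose that the mean population $\bar q=\sum_j\rho_j/(1-\rho_j)$ is estimated by a time average, starting from $Q(0)=0$. Put
\[
Z(t)=\int_0^t\big(|Q(s)|-\bar q\big)\,ds .
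\]
The process is regenerative, and the length and area of a cycle have all moments. So $Z$ obeys a functional central limit theorem, whose variance constant we denote by $\sigma^2$. The next result confirms, for the mean population of a Jackson network, the Weibullian behavior anticipated in \cite{BGM}, and sharpens it to exact asymptotics. Its proof adapts the classical truncation argument for sums of stretched exponential variables \cite{Nagaev}.

\begin{theorem}\label{thm:mean}
In every stable open Jackson network and for every $b>0$,
\[
\lim_{t\to\infty}\frac1{\sqrt t}\log P\Big(\frac1t\int_0^t|Q(s)|\,ds>\bar q+b\Big)=-K\sqrt b .
\]
Under Assumption~\ref{ass:unique}, this probability is asymptotically equivalent to
\[
\pi(0)\,\mu_0\,C_*\,b^{-1/4}\,t^{3/4}\exp\Big(-K\sqrt{bt}-\theta\bar q+\frac{K^2\sigma^2}{8b}\Big).
\]
\end{theorem}

\begin{proof}
Put $x=bt$ and $Z^*=\sup_{s\le t}Z(s)$. Let $y$ be a fixed multiple of $t$. Let $\mathcal E_y$ be the event that at most $N=\lceil2\mu_0t\rceil$ busy periods begin by time $t$, and that none of them has area above $y$. Then $P(\mathcal E_y^c)\le NP(B>y)+e^{-ct}$. We claim that for $0<K'<K$,
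\begin{equation}\label{eq:trunc}
E\big[\exp(K'Z^*/\sqrt y);\,\mathcal E_y\big]\le C .
\end{equation}

Let $B_m$ be the area of the $m$th cycle, a cycle being an idle period followed by a busy period. Let $\xi_m\le B_m$ be the increment of $Z$ over this cycle, so that $E\xi_m=0$. Put $\eta=K'/\sqrt y$. We have $\eta B_m\le K'\sqrt{B_m}$ when $B_m\le y$, so Theorem~\ref{thm:main} gives
\[
E[e^{\eta\xi_m};B_m\le y]\le1+\eta E[\xi_m;B_m\le y]+\eta^2E\big[\xi_m^2e^{K'\sqrt{B_m}}\big]\le1+C/t .
\]
Let $\Pi_m=\prod_{i\le m}e^{\eta\xi_i}\one\{B_i\le y\}$. The maximal inequality for nonnegative supermartingales, used with a slightly larger $K'$, shows that $E\max_{m\le N}\Pi_m\le C$. On $\mathcal E_y$,
\[
e^{\eta Z^*}\le e^{\eta\sqrt t}\max_{0\le m\le N}\Pi_m+\sum_{m=1}^N\Pi_{m-1}e^{K'\sqrt{B_m}}\one\{B_m>\sqrt t\},
\]
and taking expectations proves \eqref{eq:trunc}.

The choice $y=x$ gives the logarithmic upper bound. For the lower bound, require the first busy period to have area above $(b+\epsilon)t$ and to end by time $C\sqrt t$. For large $C$, Theorem~\ref{thm:main} and Lemma~\ref{lem:rough} show that this has probability $\exp(-(K+o(1))\sqrt{(b+\epsilon)t})$. The law of large numbers controls the remaining time.

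Now let Assumption~\ref{ass:unique} hold, and call a busy period \emph{big} if its area exceeds $0.9x$. By \eqref{eq:trunc} with $y=0.9x$, the probability that $Z(t)>x$ and no big period begins by time $t$ is $o(P(B>x))$. So is the expected number of pairs of big periods that begin by time $t$. The compensation formula therefore gives
\[
P(Z(t)>x)=\mu_0\,E\int_0^t\one\{Q(s)=0\}\,P\big(B>0.9x,\ Z^s(t)>x\mid Q\big)\,ds+o(P(B>x)).
\]
Here $Z^s$ is computed after inserting into $Q$, at time $s$, an independent busy period with area $B$ and length $\tau$. We have $Z^s(t)\le B+Z^*$, and $Z^s(t)=B-\bar q\tau+Z(t-\tau)$ if $s+\tau\le t$.

By Theorem~\ref{thm:main}(i), the conditional probability is at most
\[
C\,P(B>x)\exp\big(0.6K\min(Z^*,0.1x)/\sqrt x\big).
\]
The exponential factor is uniformly integrable. Indeed, \eqref{eq:trunc} with $y=0.1x$ and the bound on $P(\mathcal E_y^c)$ show that $E\exp(K\min(Z^*,0.1x)/\sqrt x)$ is bounded.

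By the functional central limit theorem, $Z^*/\sqrt x$ is tight, and the oscillation of $Z$ on $[t-M\sqrt x,t]$ is $o(\sqrt x)$ in probability. Parts (i) and (ii) of Theorem~\ref{thm:main} then show that, in probability and uniformly in $s\le t-M\sqrt x$,
\[
\frac{P(B>0.9x,\ Z^s(t)>x\mid Q)}{P(B>x)}-\exp\Big(\frac K2\Big(\frac{Z(t)}{\sqrt x}-\bar qa\Big)\Big)\to0 .
\]
Finally, $Ka/2=\theta$, the variable $Z(t)/\sqrt x$ converges in law to a centered Gaussian with variance $\sigma^2/b$, and the fraction of time spent at $0$ tends to $\pi(0)$. The formula follows.
\end{proof}

Thus, to make an overestimate of fixed size $b$ less likely than a small $\epsilon$, a simulation must run for a time asymptotic to $(\log\epsilon)^2/(K^2b)$. This time is set by the critical station, which may carry little traffic and have a moderate load.

Our proofs use exponential service times and equal weights on all queues, and they give the prefactor only when the critical station is unique. The constant in \eqref{eq:tandem} diverges as a second server approaches the slowest rate, which suggests that ties can change the power of $x$. That case, general service times and unequal holding costs remain open.

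\end{document}
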